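\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}

\newcommand{\eqdef}{\triangleq}
\DeclareMathOperator{\Pareto}{Pareto}

\title{Quantifying Inefficiency: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gonczarowski and Segev show that six axioms determine a cardinal measure of social inefficiency up to one global unit. We give a short, self-contained proof of their theorem, including the independence of the axioms. The proof reads the individuals' weights off a simplex and carries them to every other context by a single mixture of lotteries. It uses neither Harsanyi's aggregation theorem nor a separation theorem. Separately, we observe that Random Serial Dictatorship has the lowest worst-case inefficiency of any ordinal mechanism.
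\end{abstract}

\section{Introduction}

How much weight each individual should receive in a social evaluation is an old question of social choice theory. \citet{harsanyi1955} shows that an evaluation that respects expected utility and unanimous indifference is a weighted sum of individual utilities, but leaves the weights open. \citet{GS} determine both the weights and the numerical scale. Their main result is that six axioms single out, up to a global unit, the \emph{Frontier-normalized Loss in Average Welfare (FLAW)}: rescale each utility function to run from $0$ to $1$ on the Pareto frontier, and measure how far average utility falls below its maximum.

Their proof, the only one we know of, passes through six lemmas. It first derives Pareto indifference, invariance to dominated alternatives, and neutrality. It then represents the inefficiency in each context separately using strictly positive weights. The utility set of a context may be lower-dimensional, so this step takes an affine extension, a compactness argument, and Farkas's lemma. Finally, it matches the weights across contexts, individuals, and population sizes.

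In this paper, we prove the same theorem without solving for weights in a general context. There are three steps.

\paragraph{Read off the weights.} In a context whose utility vectors are $0$ and the unit vectors $e_1,\ldots,e_n$, the weight of individual $i$ is just the inefficiency at $0$ minus that at $e_i$.

\paragraph{Mix.} These alternatives can be appended to any context without moving its frontier. Mixing any lottery heavily enough with the center of their simplex brings its utility vector into the simplex. There the formula is known, and by linearity it holds for the original lottery too.

\paragraph{Calibrate.} Since one weight vector now serves all contexts with $n$ individuals, the symmetry, sign, and scale of the weights follow by comparing two alternatives of the simplex.

\medskip

The simplex is the ``canonical context'' of \citet{GS}. The saving is that their context-by-context representation lemma, which has the longest proof of the six, is not needed in any form. Because we work with differences until the last line, invariance to dominated alternatives is not needed either, and all that remains of neutrality is one sentence about choosing labels.

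Sections~\ref{sec:model} and~\ref{sec:axioms} recall the model and axioms. Section~\ref{sec:characterization} contains the entire proof, which invokes no result of \citet{GS}. Section~\ref{sec:allocation}, on which the proof does not depend, sharpens their application to object allocation. Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:discussion} concludes.

\section{Model}\label{sec:model}

The model and axioms are those of \citet{GS}. Consider a pair $C=\bigl(X,(\succeq_i)_{i=1}^n\bigr)$, where $X$ is a nonempty finite set of \emph{alternatives}, $n\ge2$, and each $\succeq_i$ is a preference over the lotteries $\Delta(X)$ with a von Neumann--Morgenstern (vNM) representation. A lottery is \emph{efficient} if no lottery is weakly better for everyone and strictly better for someone. The efficient lotteries form the \emph{Pareto frontier}, $\Pareto(C)$. The pair $C$ is a \emph{context} if every individual strictly prefers some efficient lottery to another.\footnote{An efficient lottery is supported on efficient alternatives, since replacing an inefficient one would improve it. As $X$ is finite, each individual thus has a best and a worst point on the frontier.}

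\begin{definition}[Social Inefficiency Function]
A \emph{social inefficiency function} $I$ attaches a real number $I(C,x)\ge0$ to every context $C$ and lottery $x$ of $C$.
\end{definition}

The axioms refer to three operations. For a permutation $\pi$ of the individuals, $C_\pi\eqdef\bigl(X,(\succeq_{\pi(i)})_{i=1}^n\bigr)$. The \emph{restriction} of $C$ to a nonempty $X'\subset X$ keeps only the lotteries in $\Delta(X')$. The \emph{$k$-fold composition} $C^{\otimes k}$ has alternatives $X^k$ and $kn$ individuals, with individual $(j-1)n+i$ ranking lotteries by applying $\succeq_i$ to their $j$th marginals.

\section{Axioms}\label{sec:axioms}

Each axiom is required of every context $C=\bigl(X,(\succeq_i)_{i=1}^n\bigr)$. Unless stated otherwise, $x$ and $y$ range over $\Delta(X)$.

\begin{axiom}[Pareto Monotonicity]
If $x\succeq_i y$ for all $i$, then $I(C,x)\le I(C,y)$. The inequality is strict if also $x\succ_i y$ for some $i$.
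\end{axiom}

\begin{axiom}[Anonymity]
$I(C_\pi,x)=I(C,x)$ for all permutations $\pi$.
\end{axiom}

\begin{axiom}[Expected Inefficiency]
$I(C,\cdot)$ is affine: for all $\alpha\in[0,1]$,
\[I\bigl(C,\alpha x+(1-\alpha)y\bigr)=\alpha I(C,x)+(1-\alpha)I(C,y).\]
\end{axiom}

\begin{axiom}[Independence of Irrelevant Alternatives (IIA)]
Let the context $C'$ be the restriction of $C$ to $X'$. Suppose that the two share their \emph{ideal point} and \emph{point of minimal expectations}, that is, for all $i$,
\[\max\nolimits_{\succeq_i}X'\sim_i\max\nolimits_{\succeq_i}X
\quad\text{and}\quad
\min\nolimits_{\succeq_i}\Pareto(C')\sim_i\min\nolimits_{\succeq_i}\Pareto(C).\]
Then $I(C',x)-I(C',y)=I(C,x)-I(C,y)$ for all $x,y\in\Delta(X')$.
\end{axiom}

\begin{axiom}[Population-Size Stability]
For all $x,y\in X$ and $k\ge1$,
\[I\bigl(C^{\otimes k},(x,\ldots,x)\bigr)-I\bigl(C^{\otimes k},(y,\ldots,y)\bigr)=I(C,x)-I(C,y).\]
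\end{axiom}

\begin{axiom}[Feasibility]
$I(C,\cdot)$ vanishes at some lottery.
\end{axiom}

\section{Characterization}\label{sec:characterization}

In this section, we define FLAW and check that it satisfies the axioms, show that no axiom can be dropped, and then prove uniqueness.

\subsection{Explicit Construction}\label{sec:construction}

In a context $C$, let $u^C_i$ be the unique vNM representation of $\succeq_i$ whose minimum and maximum on $\Pareto(C)$ are $0$ and $1$. Write $u^C=(u^C_1,\ldots,u^C_n)$. FLAW is the function $\hat I$ given by
\[
V(C,x)\eqdef\frac1n\sum_{i=1}^n u_i^C(x),
\qquad
\hat I(C,x)\eqdef\max_{x'\in X}V(C,x')-V(C,x).
\]

\begin{theorem}[\citealp{GS}]\label{thm:main}
The social inefficiency functions that satisfy Axioms 1--6 are exactly the functions $c\cdot\hat I$, where $c>0$ is a constant common to all contexts. This becomes false if any one axiom is omitted.
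\end{theorem}

Both directions use the following facts about the normalization.

\begin{lemma}\label{lem:norm}
Let $C=\bigl(X,(\succeq_i)_{i=1}^n\bigr)$ be a context.
\begin{enumerate}
\item[(a)] For each $i$, we have $\max_X u_i^C=1$, and some $x\in X$ has $u^C(x)\ge e_i$ coordinatewise.
\item[(b)] A context $C'$ obtained by restricting $C$ to $X'$ meets the hypothesis of IIA if and only if $u^{C'}=u^C$ on $\Delta(X')$.
\item[(c)] $C_\pi$ and $C^{\otimes k}$ are contexts, with $u_i^{C_\pi}=u^C_{\pi(i)}$ and $u^{C^{\otimes k}}(x,\ldots,x)=\bigl(u^C(x),\ldots,u^C(x)\bigr)$ for $x\in X$. In particular, both operations preserve $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Among $i$'s favorite alternatives, let $x$ maximize $V$. A lottery dominating $x$ would be supported on $i$'s favorites and have larger $V$, which is impossible. So $x$ is efficient, whence $u^C(x)\ge0$ and $u_i^C(x)=1$.

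(b) By (a), the hypothesis says that $u_i^C$, like $u_i^{C'}$, equals $1$ at $\max_{\succeq_i}X'$ and $0$ at $\min_{\succeq_i}\Pareto(C')$. These two values determine a vNM representation on $\Delta(X')$.

(c) Permuting individuals leaves the frontier unchanged. A lottery of $C^{\otimes k}$ is efficient exactly when all its marginals are, because marginals can be chosen freely and each matters only to its own group. So every copy of $i$ has the same range on the frontier as $i$.
\end{proof}

For any $W(C,x)$ that is continuous in $x$, set
\[I_W(C,x)\eqdef\max_{x'\in\Delta(X)}W(C,x')-W(C,x).\]
This is a social inefficiency function that satisfies feasibility, and its differences within a context are those of $-W$. It therefore satisfies
\begin{enumerate}
\item Pareto monotonicity, if each $W(C,\cdot)$ is a strictly increasing function of $u^C$;
\item anonymity, if $W(C_\pi,x)=W(C,x)$;
\item expected inefficiency, if each $W(C,\cdot)$ is affine;
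\item IIA, if $W$ depends on $(C,x)$ only through the vector $u^C(x)$, by Lemma~\ref{lem:norm}(b);
\item population-size stability, if $W\bigl(C^{\otimes k},(x,\ldots,x)\bigr)=W(C,x)$.
\end{enumerate}
By Lemma~\ref{lem:norm}(c), $W=cV$ meets all five conditions when $c>0$. Hence $c\hat I=I_{cV}$ satisfies the six axioms.

The rest of the argument tests $I$ on one kind of context.

\begin{definition}[Simplex Context]
A \emph{simplex context} has $n$ individuals and $n+1$ alternatives $s_0,s_1,\ldots,s_n$, with respective utility vectors $0,e_1,\ldots,e_n$. For each $n\ge2$, we fix one and call it $S_n$.
\end{definition}

The frontier of a simplex context is $\Delta(\{s_1,\ldots,s_n\})$. Since $n\ge2$, the given utilities are already normalized. Thus $\hat I(S_n,s_0)=1/n$, and $\hat I(S_n,s_i)=0$ for $i\ge1$.

\subsection{Logical Independence of the Axioms}\label{sec:independence}

Each row below gives a function that satisfies the five axioms other than the one named, and is not a positive multiple of $\hat I$.\footnote{The first and last examples are those of \citet{GS}. The others are variants of theirs.}

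\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lll}
\hline
Omitted axiom & Function & Why it is not $c\hat I$\\
\hline
Pareto monotonicity & $I_W$ with $W=0$ & it is $0$ at $(S_2,s_0)$\\
Anonymity & $I_W$ with $W=V+u_1^C$ & it is $1$ at $(S_2,s_2)$\\
Expected inefficiency & $I_W$ with $W=\exp(V)$ & it is not affine on $S_2$\\
IIA & $I_W$ with $W=\gcd(2,|X|)\cdot V$ & it is $\hat I$ on $S_2$, $2\hat I$ on $S_3$\\
Population-size stability & $I_W$ with $W=nV$ & it is $2\hat I$ on $S_2$, $3\hat I$ on $S_3$\\
Feasibility & $1+\hat I$ & it is never $0$\\
\hline
\end{tabular}
\end{center}

For $j\le5$, the function $W$ in row $j$ meets every condition of the preceding list other than the $j$th. This follows from Lemma~\ref{lem:norm}(c), noting in row~2 that individual~$1$ of $C^{\otimes k}$ is a copy of individual~$1$ of $C$, and in row~4 that $|X^k|$ and $|X|$ have the same parity. In row~6, adding a constant affects none of Axioms 1--5.

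\subsection{Proofs}\label{sec:proofs}

It remains to prove that the axioms force $I=c\hat I$.

\subsubsection{Common Weights}

The following lemma carries out the first two steps described in the introduction. It makes no claim about the signs of the weights.

\begin{lemma}\label{lem:weights}
Let $I$ satisfy Pareto monotonicity, expected inefficiency, and IIA. For each $n\ge2$ there is $w\in\mathbb R^n$ such that, in every context $C$ with $n$ individuals, the function $I(C,\cdot)+w\cdot u^C$ is constant.
\end{lemma}

\begin{proof}
All contexts in this proof have $n$ individuals. Set $w_i\eqdef I(S_n,s_0)-I(S_n,s_i)$, and say that $w$ \emph{fits} $C$ if $I(C,\cdot)+w\cdot u^C$ is constant. For $C=S_n$ this function is affine and equals $I(S_n,s_0)$ at every alternative, so $w$ fits $S_n$. We claim:
\begin{quote}
If $w$ fits a simplex context $S$, then it fits every context $C$ that shares no alternative with $S$.
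\end{quote}
This suffices: given any $C$, choose a simplex context $S'$ that shares no alternative with $S_n$ or $C$, and apply the claim from $S_n$ to $S'$ and then from $S'$ to $C$.

To prove the claim, let $X$ and $Y$ be the sets of alternatives of $C$ and $S$. Let $u$ equal $u^C$ on $X$ and $u^S$ on $Y$, and extend it to lotteries by expectation. Let $G$ consist of $X\cup Y$ and the preferences that $u$ represents. By Lemma~\ref{lem:norm}(a), each alternative in $Y$ is weakly dominated by one in $X$. Each lottery of $G$ is then weakly dominated by one of $C$, so $G$ and $C$ have the same efficient utility vectors. Hence $G$ is a context and $u^G=u$. By Lemma~\ref{lem:norm}(b), IIA applies to both of its restrictions $C$ and $S$.

Consider $D\eqdef I(G,\cdot)+w\cdot u$. It is affine, by expected inefficiency. It takes equal values at lotteries with equal utility vectors, by Pareto monotonicity in both directions. It has a constant value $d$ on $\Delta(Y)$, by IIA and since $w$ fits $S$.

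Let $b$ be the uniform lottery on $Y$, and let $x\in\Delta(X)$. The point $u(b)=\frac1{n+1}(1,\ldots,1)$ lies in the interior of $u(\Delta(Y))=\{v\in\mathbb R^n: v\ge0,\ \sum_i v_i\le1\}$. So for small $\varepsilon>0$, the lottery $(1-\varepsilon)b+\varepsilon x$ has the same utility vector as some $y\in\Delta(Y)$. Therefore
\[
d=D(y)=D\bigl((1-\varepsilon)b+\varepsilon x\bigr)=(1-\varepsilon)d+\varepsilon D(x),
\]
which gives $D(x)=d$. Thus $D$ is constant on $\Delta(X)$, and by IIA, $w$ fits $C$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

The last step calibrates the weights by comparing $s_0$ with $s_1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Sections~\ref{sec:construction} and~\ref{sec:independence}, only uniqueness is left. Let $I$ satisfy the six axioms, fix $n$, and take $w$ from Lemma~\ref{lem:weights}. Let $\pi$ exchange individuals $1$ and $i$. The utility vector of $s_1$ is $e_1$ in $S_n$ and $e_i$ in $(S_n)_\pi$, while that of $s_0$ is $0$ in both. By anonymity,
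\[
w_1=I(S_n,s_0)-I(S_n,s_1)=I\bigl((S_n)_\pi,s_0\bigr)-I\bigl((S_n)_\pi,s_1\bigr)=w_i.
\]
This number is positive, since $s_1$ dominates $s_0$. With $c_n\eqdef nw_1>0$, Lemma~\ref{lem:weights} now says that in every context with $n$ individuals,
\begin{equation}\label{eq:diff}
I(C,x)-I(C,y)=c_n\bigl(V(C,y)-V(C,x)\bigr).
\end{equation}
Apply population-size stability to $s_0$ and $s_1$ in $S_n$. By \eqref{eq:diff} and Lemma~\ref{lem:norm}(c), it reads $c_{kn}/n=c_n/n$. This holds for all $n\ge2$ and $k\ge1$, so $c_n=c_{2n}=c_2$.

By \eqref{eq:diff}, in every context the functions $I(C,\cdot)$ and $c_2\hat I(C,\cdot)$ differ by a constant. Both have minimum $0$, the former by nonnegativity and feasibility. Hence they are equal.
\end{proof}

\section{Application to Object Allocation}\label{sec:allocation}

The application in \citet{GS} also has a short proof, which yields the best possible constant.

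An \emph{object allocation problem} is a context whose alternatives are the perfect matchings of $n$ individuals to $n$ objects. Each individual's utility depends only on her own object, with no ties between objects. An \emph{ordinal mechanism} maps each profile of rankings of the objects to a lottery over matchings. Its \emph{robust FLAW} is the supremum, over all problems of all sizes, of the FLAW of its output on the true rankings. In \emph{Random Serial Dictatorship (RSD)}, individuals take turns in a uniformly random order, each taking her favorite remaining object.

\citet{GS} show that the robust FLAW is at least $1/2$ for every ordinal mechanism and at most $\ln2$ for RSD, and they ask for tighter bounds. Their lower bound is attained.

\begin{theorem}\label{thm:rsd}
The robust FLAW of RSD is $1/2$, and no ordinal mechanism has a lower one.
\end{theorem}

Only an individual whose object in the optimal matching is taken before her turn can lose relative to that matching, and she loses at most $1$. An argument of \citet{BCK2011} shows that, in expectation, at most half of the individuals are in this position. The proof is in Appendix~\ref{app:allocation}.

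\section{Related Work}\label{sec:related}

Theorem~\ref{thm:main} is due to \citet{GS}, and the two reference points in its IIA axiom are due to \citet{Roth1977}. From the original proof we keep the simplex context and its union with a given context, the detour through a disjoint copy (which appears in their proof of neutrality), and the calibration by exchanging two individuals and passing through $2n$ individuals. Lemma~\ref{lem:weights} takes the place of their Lemmas 1--5.

The closest other argument is that of \citet{PeitlerSchlag}, for a different theorem: a characterization of the relative utilitarian order \citep[see also][]{DhillonMertens1999}. They too append alternatives with unit utility vectors and later remove them, and they too settle the sign of the weights at the end. They first prove Harsanyi's theorem and a form of neutrality. The general plan of solving a symmetric problem and transferring the answer by IIA goes back to \citet{Nash1950}.

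Lemma~\ref{lem:weights} resembles the multi-profile versions of Harsanyi's theorem in \citet{CoulhonMongin1989} and \citet{Mongin1994}. For a proof of the single-profile theorem by separation, see \citet{Border1985}. Mixing toward an interior lottery is a standard device in expected-utility theory. Our contribution is to notice that, applied to the appended simplex, it makes any prior representation theorem unnecessary.

For object allocation, \citet{BCK2011} prove that under RSD an expected fraction of at least $1/2-o(1)$ of the individuals do as well as in any fixed benchmark matching. The idea of removing one individual and reinserting her is theirs. We arrange the count so that there is no error term, and apply it to FLAW. The lower-bound construction follows \citet{GS}, who adapt it from \citet{FFZ2014}.

\section{Discussion}\label{sec:discussion}

The proof shows how little of some axioms is needed. Lemma~\ref{lem:weights} uses Pareto monotonicity only through Pareto indifference. Since the constants $c_n$ coincide whatever their sign, the rest of that axiom can be replaced by the single inequality $I(S_2,s_1)<I(S_2,s_0)$. Feasibility enters only in the last line, so the other five axioms already force $I$ to equal $c\hat I$ plus a term that depends on the context alone.

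\appendix

\section{Proof Omitted from Section~\ref{sec:allocation}}\label{app:allocation}

\begin{proof}[Proof of Theorem~\ref{thm:rsd}]
Every outcome of a serial dictatorship is efficient. Indeed, a lottery that is weakly better for everyone must give the first individual her pick with certainty, then the second individual hers, and so on.

\emph{Upper bound.} Fix a problem and a matching that maximizes $V$, and let $o_i$ be the object this matching gives to $i$. Call $i$ \emph{blocked} if $o_i$ is taken before her turn. An unblocked individual does at least as well as with $o_i$. A blocked one loses at most $1$ in normalized utility, since $o_i$ is worth at most $1$ to her and an efficient outcome at least $0$. It thus suffices to show that the expected number of blocked individuals is at most $n/2$.

Let $t_i$ be the step at which $o_i$ is taken. Let $k_i$ be the step at which it would be taken if $i$ were deleted from the order, with $k_i=n$ if it would be left over. Conditional on the relative order of the others, $k_i$ is fixed and $i$'s position $p$ is uniform on $\{1,\ldots,n\}$. The two runs agree in their first $p-1$ steps. Hence, if $p>k_i$, then $i$ is blocked and $t_i=k_i$. If $p\le k_i$, then $i$ is not blocked, and we claim that $t_i\le k_i+1$.

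The claim is trivial for $k_i=n$. Otherwise, it holds because, after the turn of any $j\ne i$, the set $T$ of objects taken in the run without $i$ is contained in the set $T'$ taken in the full run. This containment follows by induction: the next individual's favorite object outside $T$ either already lies in $T'$ or is also her favorite outside $T'$.

Consequently,
\[
\Pr[i\text{ is blocked}]=1-\frac{\mathbb E[k_i]}{n}
\qquad\text{and}\qquad
\mathbb E[t_i]\le\frac{n+1}{n}\,\mathbb E[k_i].
\]
One object is taken at each step, so $\sum_i t_i=n(n+1)/2$. Therefore $\sum_i\mathbb E[k_i]\ge n^2/2$, and the expected number of blocked individuals is at most $n/2$.

\emph{Lower bound.} Let everyone rank the objects in the order $1,\ldots,n$, so that the mechanism outputs one fixed lottery whatever the utilities. Every matching is the outcome of a serial dictatorship, and hence efficient. So any utility functions that decrease strictly from $1$ at object~$1$ to $0$ at object~$n$ define a problem and are normalized. For $j<n$, let $v_j$ be the indicator of $\{1,\ldots,j\}$, and let $v_n\eqdef v_1$. These are limits of such functions, and the loss in average utility is continuous in the utilities, so we may use them to bound the supremum from below.

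Assign $v_1,\ldots,v_n$ to the individuals by a uniformly random bijection. Giving object $j$ to the holder of $v_j$ yields total utility $n-1$. Under the mechanism, the holder of each $v_j$ receives a uniformly random object, so the expected total utility is $\frac{n-1}2+\frac1n$. For some bijection, the per-capita loss is therefore at least $\frac{n-1}{2n}-\frac1{n^2}$, which tends to $1/2$ as $n\to\infty$.
\end{proof}

\end{document}
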